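\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[The upper local time of planar Brownian motion]{On the upper local time of planar Brownian motion at points of infinite multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(x,\rho)$ be the number of excursions of a planar Brownian motion from $x$ that reach distance $\rho$, and let $\ell(x)=\limsup_{\rho\to0}N(x,\rho)/\log(1/\rho)$. We show that almost surely $\max_x\ell(x)=2/c'$ and the set $\{\ell=\alpha\}$ has Hausdorff dimension $2-c'\alpha$, where $c'$ is given by a minimax entropy formula for a critical branching process. Moreover, $2/5<c'\le3/5$. This proves a conjecture of A\"id\'ekon, Qian and Zeitouni, and shows that the bound $\ell\le 2e$ of Bass, Burdzy and Khoshnevisan is not sharp.
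\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a planar Brownian motion started at the origin and let $\tau$ be its exit time from the open unit disc $\D$. For $x\in\D$, denote by $N(x,\rho)$ the number of excursions of $W$ from $x$ which are completed before $\tau$ and reach distance $\rho$ from $x$. Our subject is the upper local time
\[
\ell(x)=\limsup_{\rho\to0}\frac{N(x,\rho)}{\log(1/\rho)}\,,
\]
together with the sets $E_\alpha=\{x:\ell(x)=\alpha\}$ and $E_\alpha^+=\{x:\ell(x)\ge\alpha\}$.

This way of measuring the multiplicity of a point is due to Bass, Burdzy and Khoshnevisan \cite{BBK}, who proved that
\begin{equation}\label{eq:BBK}
\tfrac12\le\sup_x\ell(x)\le 2e\qquad\text{a.s.}
\end{equation}
Finding this supremum, and finding the Hausdorff dimension of the set $\mathrm{Thick}_\alpha$ where $N(x,\rho)/\log(1/\rho)$ converges to $\alpha$, is Problem 6 in the list of M\"orters and Peres \cite{MP}. The dimension is at least $2-\alpha$ by \cite{BBK,AHS,Jego}. Recently A\"id\'ekon, Qian and Zeitouni \cite{AQZ} showed that
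\begin{equation}\label{eq:AQZ}
\dim_H(\mathrm{Thick}_\alpha)=2-c^*\alpha\quad\text{a.s.},\qquad 0.613\ldots=2\log\tfrac e2\le c^*\le 0.754\ldots,
\end{equation}
for $0\le\alpha\le2/c^*$, and that the same holds with a lower limit in place of the limit. This raises the lower bound in \eqref{eq:BBK} to $2.64$. The upper limit is not covered by their theorem. They conjectured \cite[Remark 1.2]{AQZ} that $\dim_H(E_\alpha)=\max\{2-c'\alpha,0\}$ for some constant $c'\in(0,c^*)$. For thick points of the occupation measure, by contrast, the limit and the upper limit lead to the same dimension \cite{DPRZ}. Here we prove the conjecture and identify the supremum in \eqref{eq:BBK}.

To define the constant, let $\sP$ be the law of the Galton--Watson process $(Z_j)_{j\ge0}$ with $Z_0=1$ and offspring distribution $(2^{-k-1})_{k\ge0}$. Given any probability measure $\sQ$ on sequences of non-negative integers, let $H_j(\sQ)$ be the relative entropy of the law of $(Z_0,\dots,Z_j)$ under $\sQ$ with respect to its law under $\sP$. Put $\pi(\sQ)=\sQ(Z_j>0\text{ for all }j)$ and
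\begin{equation}\label{eq:cm}
c_m=\inf_{\sQ}\ \sup_{j\ge0}\ \frac{1+mH_j(\sQ)}{(m+j)\,\pi(\sQ)}\,,\qquad m\ge2\,.
\end{equation}

\begin{theorem}\label{thm:main}
The limit $c'=\lim_{m\to\infty}c_m$ exists, and almost surely
\[
\max_{x\in\D}\ell(x)=2/c'\,.
\]
For every $0<\alpha\le2/c'$, almost surely $E_\alpha\ne\emptyset$ and
\[
\dim_H(E_\alpha)=\dim_H(E^+_\alpha)=2-c'\alpha\,.
\]
\end{theorem}

The same constant governs the intersections with deterministic sets. We write $\dim_P$ for packing dimension.

\begin{theorem}\label{thm:hit}
If $\alpha>0$ and $F\subset\D$ is analytic, then
\[
\PP(E^+_\alpha\cap F\ne\emptyset)\
\begin{cases}=0&\text{if }\dim_P(F)<c'\alpha,\\ >0&\text{if }\dim_H(F)>c'\alpha.\end{cases}
\]
\end{theorem}

We have no closed form for $c'$, but \eqref{eq:cm} yields explicit estimates.

\begin{prop}\label{prop:bounds}
We have $\frac25<c'\le\frac35$. Furthermore, $\frac{m-1}{m}c_m\le c'\le\frac{m+6}{m-1}c_m$ for all $m\ge2$.
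\end{prop}

Since $3/5<2\log(e/2)$, comparison with \eqref{eq:AQZ} completes the proof of the conjecture.

\begin{cor}
We have $0<c'<c^*$, and almost surely $\frac{10}3\le\max_x\ell(x)<5$.
\end{cor}

\begin{rem}
Formula \eqref{eq:cm} may be read as follows. Draw circles of radii $e^{-gh}$, $g=1,2,\dots$, around a point, with $h$ large. Each passage from circle $m-1$ to circle $m$ starts a branching process of deeper passages. The probability of seeing $M$ such processes, with empirical law $\sQ$ down to circle $m+j$, is about $\exp(-M/m-MH_j(\sQ))$. There are $e^{2(m+j)h}$ discs to choose from at that depth, and they have to compensate for this probability at every depth $j$. The point is then visited during $M\pi(\sQ)$ of the passages.

The tree of annulus crossings and its use in a second moment argument come from \cite{DPRZ}. The nearly concentric circles in Lemma \ref{lem:upper}, and the observation that a first moment bound at a single scale is not sharp for excursion counts, appear in \cite{AQZ}. Lemma \ref{lem:nested} is a nested construction in which a lower bound on Hausdorff dimension is used afresh at each of a sparse sequence of scales, as in the hitting theorem of Li and Suomala \cite{LS} for random covering sets. The passage from hitting probabilities to dimension by fractal percolation follows \cite{KPX}.
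\end{rem}

\section{Proofs}

We write $D(x,r)$ for the closed disc and $I_s(\mu)=\iint|u-v|^{-s}\,d\mu(u)\,d\mu(v)$. For $0<d\le2$, a compact set is called \emph{$d$-large} if it carries a nonzero finite measure $\mu$ with $I_s(\mu)<\infty$ for all $s<d$. If a $d$-large set is covered by countably many compact sets, then one of them is $d$-large. The $d$-large sets form an analytic family of compact sets, so the events below are measurable once all $\sigma$-algebras are completed.

The motion $W$ is defined for all times. Let $V(q,q',n,\rho)$ be the set of points $x$ which $W$ visits at times $q\le\sigma_0<\dots<\sigma_n\le q'$ in such a way that $|W-x|$ reaches $\rho$ in each $[\sigma_{i-1},\sigma_i]$. This set is compact. For $x\in\D$ and $n\ge1$, we have $N(x,\rho)\ge n$ if and only if $x\in V(0,\tau,n,\rho)$. In particular, $\ell$ is a Borel function of the point and the path.

Given a large $h$, we put $R_g=e^{-gh}$ and consider nested circles $C_g$ of radius $R_g$. An \emph{individual of generation $g$} is a piece of the path that starts on $C_g$ and ends at the next visit to $C_{g-1}$. Its \emph{children} are the successive pieces from $C_{g+1}$ to $C_g$ that it contains. If the circles are concentric, the indices of the successive distinct circles visited perform a simple random walk. The numbers of descendants of an individual in successive generations then have law $\sP$.

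We recall the method of types \cite[\S2.1.1]{DZ}. If $\sQ$ is a possible empirical law of $M$ independent $\sP$-samples of $(Z_0,\dots,Z_j)$, then the probability $p$ of observing it satisfies
\begin{equation}\label{eq:types}
(M+1)^{-\#\operatorname{supp}\sQ}\,e^{-MH_j(\sQ)}\le p\le e^{-MH_j(\sQ)}\,.
\end{equation}
Note also that $0<c_m<\infty$. The size-biased law, which has density $Z_j$ up to time $j$, has $\pi=1$ and $H_j\le\log(1+2j)$. Positivity is checked directly in the proof of Proposition \ref{prop:bounds}.

Both theorems rest on five lemmata. The first contains all the upper bounds.

\begin{lemma}\label{lem:upper}
Let $F\subset\D$, $d>\dim_P(F)$ and $m\ge2$. Almost surely, $c_m\ell(x)\le dm/(m-1)$ for all $x\in F$.
\end{lemma}

\begin{proof}
Almost surely $\ell(0)=0$. By the definition of packing dimension, we may therefore assume that $F$ is a compact subset of $\D\setminus\{0\}$ with upper box dimension less than $d-\eta$ for some $\eta>0$. Fix $J$ and let $h\to\infty$ through the multiples of $\log2$. Constants may depend on $F,d,m$ and $J$.

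For $x\in F$ and $g\ge m-1$, centre $C_g$ at the midpoint of the half-open dyadic square of side $R_g/4$ containing $x$. Then $C_g$ surrounds $x$ at distance between $R_g/2$ and $3R_g/2$. For large $h$ the circles are nested and the disc bounded by $C_{m-1}$ lies in $\D\setminus\{0\}$. As $x$ varies, there are at most $e^{(d-\eta)gh}$ different sequences $(C_{m-1},\dots,C_g)$. Comparison with circles centred at $x$ shows that, for $m\le g\le m+J$,
\begin{enumerate}
\item[(a)] from any point of $C_g$, each of $C_{g-1}$ and $C_{g+1}$ is hit before the other with probability $1/2+O(1/h)$;
\item[(b)] from any point of $C_{g-1}$, the circle $C_g$ is hit before $\partial\D$ with probability at most $1-1/g+O(1/h)$.
\end{enumerate}

Let $M_x$ be the number of successive individuals of generation $m$ before time $\tau$. When $M_x\ge1$, let $\sQ_x$ be the empirical law of their sequences $(Z_j)_{j\ge0}$ of descendant counts. By (b), generation $g$ has more than $k$ members with probability at most $(1-1/(2g))^k$. By the Borel--Cantelli lemma, there is thus a constant $B$ such that almost surely, for all large $h$ and all $x\in F$, the generations $m,\dots,m+J$ have at most $Bh$ members altogether.

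Fix $j\le J$ and the circles $C_{m-1},\dots,C_{m+j}$. Let $\sQ$ be an empirical law of $M\ge1$ vectors $(Z_0,\dots,Z_j)$ whose entries sum to at most $Bh$ in total. Any forest that realises it prescribes at most $2Bh$ steps of the kind (a), and requires $M-1$ returns of the kind (b) with $g=m$. By the strong Markov property and \eqref{eq:types}, the probability that $M_x=M$ and $\sQ_x$ has marginal $\sQ$ is at most
\[
C\exp\big(-M/m-MH_j(\sQ)\big)\,.
\]
For each $0<\zeta<1$, the number of such pairs $(M,\sQ)$ is at most $\zeta^{-Bh}\prod_{z}(1-\zeta^{z_0+\dots+z_j})^{-1}$, where the convergent product runs over nonzero vectors of non-negative integers. Their number is therefore $e^{o(h)}$. Another application of the Borel--Cantelli lemma shows that almost surely, for all large $h$ and all $x\in F$ with $M_x\ge1$,
\begin{equation}\label{eq:budget}
M_x\big(1/m+H_j(\sQ_x)\big)\le d(m+j)h\qquad(0\le j\le J)\,.
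\end{equation}

Suppose that this conclusion holds for every $J$, and let $x\in F$ and $0<\alpha<\ell(x)$. As $N(x,\rho)$ is monotone in $\rho$, there are arbitrarily large $h$ with $N(x,2R_{m-1})\ge\alpha(m-1)h$. Visits to $x$ separated by such an excursion belong to different individuals of generation $m$, and these have descendants in all generations. Hence $M_x\pi(\sQ_x)\ge\alpha(m-1)h$. Taking $u=M_x/(dh)$ in \eqref{eq:budget}, we get for each $J$ a pair $(u,\sQ)$ with
\begin{equation}\label{eq:pair}
u\big(1/m+H_j(\sQ)\big)\le m+j\quad(j\le J)\,,\qquad u\,\pi(\sQ)\ge\alpha(m-1)/d\,.
\end{equation}
Here $\alpha(m-1)/d\le u\le m^2$. Each $H_j(\sQ)$ stays bounded as $J\to\infty$, so the laws are tight. Relative entropy is lower semicontinuous and survival is a closed event. Hence a limit point $(u,\sQ)$ satisfies \eqref{eq:pair} for all $j$, and $c_m\le m/(u\pi(\sQ))\le dm/(\alpha(m-1))$.
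\end{proof}

The next two lemmata are standard tools for the lower bound.

\begin{lemma}\label{lem:moment}
Let $\mu$ be a probability measure on a compact set $K$, and let $A_1\supset A_2\supset\cdots$ be random compact sets. Suppose that for all $u,v\in K$ and all $k$, we have $\PP(u\in A_k)>0$ and
\[
\PP(u,v\in A_k)\le\kappa(u,v)\,\PP(u\in A_k)\,\PP(v\in A_k)\,,
\]
where $\iint\kappa(u,v)|u-v|^{-s}\,d\mu\,d\mu<\infty$ for all $s<d$. Then $K\cap\bigcap_kA_k$ is $d$-large with probability at least $p=(8\iint\kappa\,d\mu\,d\mu)^{-1}$.
\end{lemma}

\begin{proof}
Let $d\nu_k(u)=\mathbf 1_{A_k}(u)\PP(u\in A_k)^{-1}d\mu(u)$. The Paley--Zygmund inequality gives $\PP(\nu_k(K)\ge1/2)\ge2p$. Take $0<s_i\uparrow d$. By Markov's inequality, there are constants $B_i$, independent of $k$, such that $I_{s_i}(\nu_k)\le B_i$ for all $i$ with probability at least $1-p$. With probability at least $p$, both events occur for infinitely many $k$. A weak limit point of the corresponding $\nu_k$ is the required measure.
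\end{proof}

The \emph{core} of an individual of generation $g$ is its part between the first and last visits to $C_{g+1}$; it is empty if there is no such visit. The core determines the family tree of the individual, as well as its trace in the closed disc bounded by $C_{g+1}$. For concentric circles, let $\Lambda_g$ be the law of the core when the starting point is uniform on $C_g$. The following is a version of the decoupling estimate of \cite{DPRZ}.

\begin{lemma}\label{lem:core}
Suppose that the circles are concentric. Conditionally on the two endpoints of an individual of generation $g$, its core has density $1+O(e^{-h})$ with respect to $\Lambda_g$.
\end{lemma}

\begin{proof}
By the formula for the Poisson kernel, the hitting distribution of one of the circles, seen from a point of another, has density $1+O(e^{-h})$ with respect to the uniform law. Start on $C_g$ and subtract the paths that hit the other neighbouring circle first. It follows that the first hit of $C_{g-1}\cup C_{g+1}$ has density $1/2+O(e^{-h})$ on each of the two circles. On the event that the individual has exactly $i$ children, apply this at its starting time and, if $i\ge1$, at the end of the $i$th child. Summing over $i$, the joint law of the core and the final point has density $1+O(e^{-h})$ with respect to the product of $\Lambda_g$ and the uniform law.
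\end{proof}

For the remaining two lemmata, fix $0<d\le2$ and an integer $b$ with $d(b-2)>9$, and put
\[
\alpha_d=\sup_{m\ge2}\frac{d(m-1)}{(m+b-1)c_m}\,.
\]
We call a point $z$ \emph{$s$-good} for a compact set $K$ if $K$ carries a measure $\mu$ with $I_t(\mu)<\infty$ for all $t<d$ such that
\begin{equation}\label{eq:good}
\mu(D(x,r))\le r^s\ \text{ for all }x,r\,,\qquad \mu(D(z,r))\ge r^3\ \text{ for all small }r\,.
\end{equation}
The main step is to produce many excursions of one size with no loss of dimension.

\begin{lemma}\label{lem:stage}
For every $0<a<\alpha_d$ there is $s\in(0,d)$ with the following property. Suppose that $W$ starts at a point $z$ which is $s$-good for $K$. Then almost surely, for every $\e>0$, there are a rational $\rho\in(0,\e)$ and an integer $n\ge a\log(1/\rho)$ such that $K\cap V(0,\e,n+1,\rho)$ is $d$-large.
\end{lemma}

\begin{proof}
\emph{Parameters.} Choose $m$, $\beta$ and $t<s<d$ so that
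\[
t(b-2)>9\,,\qquad a(m+b-1)<\beta<t(m-1)/c_m\,.
\]
Take $c$ with $c_m<c<t(m-1)/\beta$, and a law $\sQ$ for which the supremum in \eqref{eq:cm} is less than $c$. With $\theta=t/(cm\pi(\sQ))$ we have
\begin{equation}\label{eq:theta}
\theta\big(m+m^2H_j(\sQ)\big)<t(m+j)\quad(j\ge0)\,,\qquad\theta m(m-1)\pi(\sQ)>\beta\,.
\end{equation}
In particular, $\theta<t$. Let $C_0$ be the absolute constant in \eqref{eq:kappa} below. Fix $L=b+m+J$, with $J\ge1$ so large that $L>2\beta/s$ and
\begin{equation}\label{eq:L}
\beta\log(C_0Le^{8/s})+s+9<(s-t)L\,.
\end{equation}
From now on $h$ is a large integer, $k=\lceil\beta h\rceil$ and $M=\lceil\theta m(m-1)h\rceil$. The constants $C$ do not depend on $h$.

Condition the $\sQ$-law of $(Z_0,\dots,Z_J)$ on a finite set and call the result $\sQ'$. As the finite set grows, $H_j(\sQ')\to H_j(\sQ)$ for $j\le J$ by dominated convergence. So we may fix a finitely supported $\sQ'$ that satisfies \eqref{eq:theta} for $j\le J$, with $\sQ'(Z_J>0)$ in place of $\pi(\sQ)$. Choose empirical laws $\sQ_h$ of $M$ points in the support of $\sQ'$ such that $\sQ_h\to\sQ'$.

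\emph{Test points.} Let $\mu$ be as in \eqref{eq:good}. Cut $D(z,R_3)$ into pieces by a square grid of mesh $R_{L+1}/2$, and discard the pieces of measure less than $R_{L+1}^3$. The mass lost is at most $CR_{L+1}=o(R_3^3)$. Pick a point $x$ in each remaining piece and give it the measure of the piece as its weight. Let $\mu_x$ be the normalised restriction of $\mu$ to this piece.

For each $1\le g\le L$, colour the squares of a grid of mesh $R_g/4$ by their coordinates modulo $12$. Among the $144^L$ colour sequences, keep the one whose points have the largest total weight. After normalising the weights, we have a finite set $\mathcal X\subset D(z,R_3)$ and a probability vector $(w_x)_{x\in\mathcal X}$ such that, for $x,y\in\mathcal X$ and $1\le g\le L$,
\begin{equation}\label{eq:sparse}
|x-y|\notin[R_g/2,2R_g]\,,\qquad\sum_{y'\in\mathcal X\cap D(x,R_g)}w_{y'}\le Ce^{(9-sg)h}\,.
\end{equation}

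\emph{The prescribed tree.} For $x\in\mathcal X$, use the circles centred at $x$. The root is the individual of generation $2$ that starts at the first visit to $C_2$. It ends before the exit time $\tau_h$ from $D(z,2R_1)$. Let $T(x)$ be the event that in its family tree
\begin{itemize}
\item the generations $2,\dots,b+1$ have one member each,
\item generation $b+i$ has $\lceil\theta i(i-1)h\rceil$ members for $2\le i\le m$,
\item the descendant counts $(Z_0,\dots,Z_J)$ of the $M$ members of generation $b+m$ have empirical law $\sQ_h$.
\end{itemize}
Let $p_g$ be the probability that the tree up to generation $g$ is compatible with $T(x)$. By the branching property and symmetry, every compatible tree is completed to an instance of $T(x)$ with the same probability $p_L/p_g$. We claim that
\begin{equation}\label{eq:pg}
p_g\ge4^{-b}\quad(g\le b+1)\,,\qquad p_g\ge e^{-t(g-b)h}\quad(b+1<g\le L)\,.
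\end{equation}
The first bound is clear. For the second, $r$ parents have exactly $r'$ children with probability $\binom{r+r'-1}{r'}2^{-r-r'}$. By Stirling's formula, the step from generation $b+i$ to $b+i+1$, where $1\le i<m$, has probability
\[
\exp\big(-\theta h(f(i+1)-f(i))+o(h)\big)\,,\qquad f(i)=i(i-1)\log\tfrac{i}{i-1}\,,\quad f(1)=0\,.
\]
As $f(i)\le i$ and $\theta<t$, this proves \eqref{eq:pg} for $g\le b+m$. For $g=b+m+j$, it follows from \eqref{eq:types} that $-\log p_g\le\theta h(m+m^2H_j(\sQ'))+o(h)$, and \eqref{eq:theta} applies.

\emph{A common point.} On $T(x)$, at least $k$ members of generation $b+m$ have descendants in generation $L$. For each of the first $k$ of them, mark its first such descendant. Let $S(x)$ be the event that $T(x)$ occurs and that the points of $K\cap D(x,R_{L+1})$ visited by all the marked individuals form a $d$-large set. The latter is a property of their cores. Let $\lambda_x$ be its probability under $\Lambda_L^{\otimes k}$.

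To estimate $\lambda_x$, run a Brownian motion from $C_L$ until it hits $C_{L-1}$. Let $u,v\in D(x,R_{L+1})$ and let $\delta$ be small. Up to absolute constants, the path hits $D(u,\delta)$ with probability $h/\log(1/\delta)$, and from there it hits $D(v,\delta)$ with probability at most $\log(1/|u-v|)/\log(1/\delta)$. Thus Lemma \ref{lem:moment} applies to $\mu_x$ and to the intersections of the closed $\delta$-neighbourhoods of $k$ independent paths, with
\begin{equation}\label{eq:kappa}
\kappa(u,v)=\Big(\frac{C_0}{h}\log\frac1{|u-v|}\Big)^k\le(C_0L)^k\,|u-v|^{-k/(Lh)}\,.
\end{equation}
Its energy hypothesis holds because $\kappa$ has only a logarithmic singularity. By \eqref{eq:good}, $I_{s/2}(\mu_x)\le2R_{L+1}^{-3}\le e^{4Lh}$. Since $k/(Lh)\le s/2$, Jensen's inequality gives $I_{k/(Lh)}(\mu_x)\le e^{8k/s}$. Hence
\begin{equation}\label{eq:lambda}
\lambda_x\ge\tfrac18\,(C_0Le^{8/s})^{-k}\,.
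\end{equation}

\emph{The second moment.} Let $y\in\mathcal X$ and $3\le g\le L$. After the starting time of the root of $y$, remove from the path all the successive pieces from $C_g$ to $C_{g-1}$. Let $\mathcal G_g(y)$ be the $\sigma$-algebra generated by the remaining pieces, each parametrised from its own starting time. It increases with $g$ and determines the tree of $y$ up to generation $g$. Given $\mathcal G_g(y)$, the removed pieces are independent, with laws depending only on their endpoints. A compatible tree has $O(h)$ members, so Lemma \ref{lem:core} gives
\[
\PP(S(y)\mid\mathcal G_L(y))=(1+o(1))\lambda_y\mathbf 1_{T(y)}\,,\qquad\PP(T(y)\mid\mathcal G_g(y))\le(1+o(1))\frac{p_L}{p_g}\,,
\]
with uniform errors. Consequently,
\begin{equation}\label{eq:cond}
\PP(S(y))=(1+o(1))p_L\lambda_y\,,\qquad\PP(S(y)\mid\mathcal G_g(y))\le2\,\PP(S(y))/p_g\,.
\end{equation}

Put $U=\sum_xw_x\mathbf 1_{S(x)}/\PP(S(x))$, so that $\EE U=1$. If $x,y\in\mathcal X$ and $|x-y|>R_{L-1}$, then \eqref{eq:sparse} gives $2R_{g+1}<|x-y|<R_g/2$ for some $2\le g\le L-2$. The disc $D(y,R_{g+1})$ then meets neither the circles around $x$ nor $D(x,R_{L+1})$. Hence $S(x)\in\mathcal G_{g+2}(y)$, and \eqref{eq:cond} yields
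\[
\PP(S(x)\cap S(y))\le2\,\PP(S(x))\,\PP(S(y))/p_{g+2}\,.
\]
For the other pairs we use $\PP(S(x)\cap S(y))\le\PP(S(x))$. By \eqref{eq:sparse}, \eqref{eq:pg} and \eqref{eq:lambda},
\[
\EE U^2\le C+C\sum_{g=b}^{L-2}e^{(9-sg+t(g+2-b))h}+Ce^{(9-s(L-1)+tL)h}(C_0Le^{8/s})^{k}\,.
\]
The sum is bounded because $t<s$ and $t(b-2)>9$, and the last term is bounded by \eqref{eq:L}. Therefore some $S(x)$ occurs with probability at least $1/C$.

Choose a rational $\rho_h\in[R_{b+m-1}/4,R_{b+m-1}/2]$. Between two marked individuals the path visits $C_{b+m-1}$. So on $S(x)$, the set $K\cap V(0,\tau_h,k-1,\rho_h)$ is $d$-large. The event that this set is $d$-large for infinitely many $h$ has probability at least $1/C$. Since $\tau_h\to0$, it has probability one by Blumenthal's zero-one law. Finally, $k-2\ge a\log(1/\rho_h)$ for large $h$, by the choice of $\beta$.
\end{proof}

\begin{lemma}\label{lem:nested}
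Let $F$ be compact. Almost surely, if $F\cap W[0,q]$ is $d$-large for some $q<\tau$, then $F$ contains a point $x\in\D$ with $\ell(x)\ge\alpha_d$.
\end{lemma}

\begin{proof}
Let $0<a<\alpha_d$, $\e>0$ and $0\le q<q'<q''$, and let $K$ be a random compact set determined by the path up to time $q$. We first show that the following holds almost surely.
\begin{itemize}
\item[$(*)$] If $K\cap W[q,q']$ is $d$-large, then $K\cap V(q,q'',n+1,\rho)$ is $d$-large for some rational $\rho\in(0,\e)$ and some $n\ge a\log(1/\rho)$.
\end{itemize}
By the Markov property, we may assume that $q=0$ and that $K$ is deterministic, the starting point being arbitrary. Let $s$ be given by Lemma \ref{lem:stage}, and let $G$ be the set of $s$-good points for $K$. It is analytic, being the projection of a Borel set of pairs $(z,\mu)$.

Every $d$-large subset of $K$ meets $G$. Indeed, take a measure witnessing that it is $d$-large, restrict it to a set of positive measure on which its $s$-potential is bounded, and multiply it by a small constant. This gives the first condition in \eqref{eq:good}. The second holds at almost every point for any finite measure in the plane.

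Thus, under the hypothesis of $(*)$, the path enters $G$ by time $q'$. There are compact subsets of $G$ whose entry times decrease almost surely to that of $G$; see \cite[\S I.10]{BG}. One of them is entered before time $q''$. Applying the strong Markov property and Lemma \ref{lem:stage} at each of these entry times proves $(*)$.

Almost surely, $(*)$ holds simultaneously for all rational $a,\e,q,q',q''$ and all sets $K$ obtained by intersecting $F$ with finitely many sets $V$ having rational parameters and time intervals within $[0,q]$. We work on this event. Take positive rationals $a_i\uparrow\alpha_d$ with $a_i<\alpha_d$. Put $K_1=F$ and $q_1=0$, and choose a rational $q_1'<\tau$ such that $K_1\cap W[q_1,q_1']$ is $d$-large.

Suppose that $K_i\cap W[q_i,q_i']$ is $d$-large, with $q_i<q_i'<\tau$ rational. Pick a rational $q'_{i+1}\in(q_i',\tau)$. By $(*)$, there are a rational $\rho_i<1/i$ and $n_i\ge a_i\log(1/\rho_i)$ such that $K_i\cap V(q_i,q'_{i+1},n_i+1,\rho_i)$ is $d$-large. Splitting off the last visit, we see that this set is covered by the countably many compact sets
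\[
K_i\cap V(q_i,q,n_i,\rho_i)\cap W[q,q'_{i+1}]\,,\qquad q\in\mathbb Q\cap(q_i,q'_{i+1})\,.
\]
One of them, say with $q=q_{i+1}$, is $d$-large. The induction continues with $K_{i+1}=K_i\cap V(q_i,q_{i+1},n_i,\rho_i)$.

The sets $K_i$ are nonempty, compact and decreasing. A point $x$ in their intersection satisfies $N(x,\rho_i)\ge a_i\log(1/\rho_i)$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Almost surely, for every $q>0$, the occupation measure of $W$ on $[0,q]$ has finite $s$-energy for all $s<2$. Apply Lemma \ref{lem:nested} to the closed unit disc with $d=2$ and $b=7$, and Lemma \ref{lem:upper} to $\D$ with $d\downarrow2$. Almost surely there is a point $x$ with
\begin{equation}\label{eq:sandwich}
\sup_{m\ge2}\frac{2(m-1)}{(m+6)c_m}\le\ell(x)\le\sup_{y\in\D}\ell(y)\le\inf_{m\ge2}\frac{2m}{(m-1)c_m}\,.
\end{equation}
It follows that $c_m$ converges to some $c'\in(0,\infty)$ and that all four terms equal $2/c'$. This proves the first assertion. It also gives $\alpha_d\ge d/c'$ for every $d$, while Lemma \ref{lem:upper} shows that for each $F\subset\D$,
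\begin{equation}\label{eq:packing}
\ell(x)\le\dim_P(F)/c'\quad\text{for all }x\in F\,,\quad\text{a.s.}
\end{equation}

For $0<d<2$, let $\Gamma_d$ be the limit set of dyadic fractal percolation in $[-1,1]^2$ with retention probability $2^{d-2}$, independent of $W$. Counting the retained squares shows that $\dim_P(\Gamma_d)\le d$ almost surely. By Hawkes' theorem (\cite{Hawkes}, see also \cite[Chapter 9]{MP}), an analytic set $A\subset[-1,1]^2$ meets $\Gamma_d$ with positive probability if $\dim_H(A)>2-d$, and with probability zero if $\dim_H(A)<2-d$.

Let $0<\alpha\le2/c'$. If $d<c'\alpha$, then $E^+_\alpha\cap\Gamma_d=\emptyset$ almost surely by \eqref{eq:packing}. Conditioning on $W$, we obtain $\dim_H(E_\alpha^+)\le2-d$. Hence $\dim_H(E^+_\alpha)\le2-c'\alpha$ almost surely. Together with \eqref{eq:sandwich}, this settles the case $\alpha=2/c'$.

Now let $d=c'\alpha<2$. Condition on $W$ and fix $0<q<\tau$. The successive stages of the percolation satisfy the correlation bound of Lemma \ref{lem:moment} with $\kappa(u,v)=C|u-v|^{d-2}$. Using the normalised occupation measure, we find that $\Gamma_d\cap W[0,q]$ is $d$-large with positive conditional probability. On the other hand, we may apply Lemma \ref{lem:nested} and \eqref{eq:packing} conditionally on $\Gamma_d$. They show that, up to a null set, this event forces $\Gamma_d$ to contain a point with $\ell(x)=\alpha$. So for almost every path, $E_\alpha$ meets $\Gamma_d$ with positive probability. Hawkes' theorem gives $\dim_H(E_\alpha)\ge2-c'\alpha$.
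\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hit}]
The first case is contained in \eqref{eq:packing}. Suppose that $\dim_H(F)>d=c'\alpha$. By Frostman's lemma, $F\setminus\{0\}$ contains a $d$-large compact set $K$. By the estimates that led to \eqref{eq:kappa}, the small closed neighbourhoods of $W[0,\tau]$ satisfy the hypothesis of Lemma \ref{lem:moment} on $K$ with $\kappa(u,v)=C_K\log(4/|u-v|)$. So with positive probability $K\cap W[0,\tau]$ is $d$-large. In that case $K\cap W[0,q]$ is $d$-large for some rational $q<\tau$, and Lemma \ref{lem:nested} provides a point of $K\cap E^+_\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounds}]
The comparison of $c'$ with $c_m$ follows from \eqref{eq:sandwich}. For the numerical bounds, write $\sE$ for expectation under $\sP$ and recall that
\begin{equation}\label{eq:gf}
\sE\big(1-\zeta^{Z_j}\big)=\Big(j+\frac1{1-\zeta}\Big)^{-1}\quad(0\le\zeta<1)\,,\qquad\sP(Z_j>0)=\frac1{j+1}\,.
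\end{equation}

We begin with the lower bound. Given $\sQ$, put $v=m\pi(\sQ)$. If $v\le2.49$, the quotient in \eqref{eq:cm} exceeds $0.401$ at $j=0$. Otherwise take $j=2m-1$. The event $\{Z_j>0\}$ has probability $1/(2m)$ under $\sP$ and at least $v/m$ under $\sQ$, whence $mH_j(\sQ)\ge v\log(2v)-v+1/2$. The quotient is then at least
\[
\frac13\Big(\log(2v)-1+\frac3{2v}\Big)\,.
\]
This expression increases for $v\ge3/2$ and exceeds $0.402$ at $v=2.49$. Thus $c_m\ge0.401$ for all $m$.

For the upper bound, let $m$ be large and even, and put $k=3m/2$. Up to time $k$, let $\sQ$ have density proportional to $1+\frac32\mathbf 1_{\{Z_k>0\}}$ with respect to $\sP$. If $Z_k=0$ the process stays at zero. Otherwise it continues with the size-biased law, which has conditional density $Z_j/Z_k$ up to time $j$. Then
\[
m\pi(\sQ)=\frac{5m}{3m+5}\ \uparrow\ \frac53\qquad\text{as }m\to\infty\,.
\]
It suffices to prove that
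\begin{equation}\label{eq:goal}
mH_j(\sQ)\le(j+1)/m\qquad\text{for all }j\,,
\end{equation}
since then $c_m\le(1+1/m)/(m\pi(\sQ))\to3/5$.

Let $\psi(u)=(1+u)\log(1+u)-u$, so that $\psi(u)\le u^2/2$ for $u\ge0$. A law with density proportional to $1+X$, where $X\ge0$, has relative entropy at most $\sE\psi(X)$. For $j\le k$ this applies with $X=\frac32(1-\zeta^{Z_j})$, where $\zeta=1-1/r$ and $r=k-j+1$. We have $(1-\zeta^2)^{-1}\le(r+1)/2$, so \eqref{eq:gf} gives
\[
\sE\big[(1-\zeta^{Z_j})^2\big]=2\sE(1-\zeta^{Z_j})-\sE(1-\zeta^{2Z_j})\le\frac2{k+1}-\frac2{k+j+2}\le\frac{2(j+1)}{k^2}\,.
\]
This proves \eqref{eq:goal} for $j\le k$. At $j=k$ we also have the better bound $mH_k(\sQ)\le\frac23\psi(\frac32)<0.53$.

Now let $j=k+i$ with $i\ge1$, and put $y=i/k$. By the chain rule, $H_j(\sQ)=H_k(\sQ)+\pi(\sQ)\Delta$, where $\Delta$ is the mean of $\log(Z_j/Z_k)$ under $\sQ(\,\cdot\mid Z_k>0)$. Under this law, $Z_k-1$ is geometric with mean $k$. By \eqref{eq:gf}, the generating function of $Z_j-1$ at the point $1-u$ is
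\[
\frac{1+iu}{1+(k+i)u}\cdot\frac1{(1+iu)^2}=\frac1{(1+iu)(1+(k+i)u)}\,.
\]
So $Z_j-1$ is the sum of two independent geometric variables with means $i$ and $k+i$. A geometric variable with mean $a$ is the integer part of an exponential variable whose mean lies in $[a,a+1]$. If $\xi,\xi'$ are independent standard exponential variables, it follows that
\begin{align*}
\Delta&\le\EE\log\big(y\xi+(1+y)\xi'\big)-\EE\log\xi+\EE\log\Big(1+\frac{1+\xi+\xi'}{k\xi'}\Big)\\
&=(1+y)\log(1+y)-y\log y+o(1)\,,
\end{align*}
where the error tends to zero as $m\to\infty$, uniformly in $y$. The maximum of $(1+y)\log(1+y)-y\log y-0.9y$ over $y>0$ is $-\log(1-e^{-0.9})<0.53$. For large $m$ we conclude that
\[
mH_j(\sQ)\le0.53+\tfrac53(0.9y+0.53)<\tfrac32(1+y)=j/m\,,
\]
which completes the proof of \eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} E. A\"id\'ekon, Y. Hu and Z. Shi, \emph{Points of infinite multiplicity of planar Brownian motion: measures and local times}, Ann. Probab. \textbf{48} (2020), 1785--1825.

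\bibitem{AQZ} E. A\"id\'ekon, D. Qian and O. Zeitouni, \emph{Thick points of planar Brownian motion via excursion counts}, preprint (2026), arXiv:2612.26151.

\bibitem{BBK} R. F. Bass, K. Burdzy and D. Khoshnevisan, \emph{Intersection local time for points of infinite multiplicity}, Ann. Probab. \textbf{22} (1994), 566--625.

\bibitem{BG} R. M. Blumenthal and R. K. Getoor, \emph{Markov Processes and Potential Theory}, Academic Press, 1968.

\bibitem{DPRZ} A. Dembo, Y. Peres, J. Rosen and O. Zeitouni, \emph{Thick points for planar Brownian motion and the Erd\H{o}s--Taylor conjecture on random walk}, Acta Math. \textbf{186} (2001), 239--270.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{Hawkes} J. Hawkes, \emph{Trees generated by a simple branching process}, J. London Math. Soc. (2) \textbf{24} (1981), 373--384.

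\bibitem{Jego} A. Jego, \emph{Planar Brownian motion and Gaussian multiplicative chaos}, Ann. Probab. \textbf{48} (2020), 1597--1643.

\bibitem{KPX} D. Khoshnevisan, Y. Peres and Y. Xiao, \emph{Limsup random fractals}, Electron. J. Probab. \textbf{5} (2000), 1--24.

\bibitem{LS} B. Li and V. Suomala, \emph{A note on the hitting probabilities of random covering sets}, Ann. Acad. Sci. Fenn. Math. \textbf{39} (2014), 625--633.

\bibitem{MP} P. M\"orters and Y. Peres, \emph{Brownian Motion}, Cambridge University Press, 2010.

\end{thebibliography}

\end{document}
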